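# A short proof, and a correction, of the limit theorem for Wald tests of locally singular restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Dufour, Renault and Zinde-Walsh [1, Theorem 4.1] states that the Wald statistic for polynomial restrictions (a) has an explicit limit law when a rank condition called CLDR holds, and (b) diverges otherwise. We show that (b) is false as printed for three or more restrictions. We prove (a) and a corrected (b) together, by one application of the continuous mapping theorem. A second short argument decides convergence or divergence for every system of restrictions, and gives the exact rate and limit law.

## 1. Setting and results

### Assumptions

Let $g:\mathbb R^p\to\mathbb R^q$ be a polynomial map with $g(\bar\theta)=0$, whose Jacobian $G$ has rank $q$ almost everywhere. Let $V$ and $\hat V_T$ be symmetric positive definite, with $\hat V_T\to V$ in probability. Suppose that $\lambda_T\to\infty$ and
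$$Z_T:=\lambda_TV^{-1/2}(\hat\theta_T-\bar\theta)\Rightarrow Z,$$
where $Z$ has an absolutely continuous law and $\Rightarrow$ denotes convergence in distribution.

These are Assumptions 2.1a and 2.2–2.5 of [1], except that [1] requires $Z_T\to Z$ in probability. Under that stronger assumption, our proofs give convergence in probability. The Wald statistic is
$$W_T=\lambda_T^2\,g(\hat\theta_T)'\big[G(\hat\theta_T)\hat V_TG(\hat\theta_T)'\big]^{-1}g(\hat\theta_T).$$

Put $f(y)=g(\bar\theta+V^{1/2}y)$, and let $F$ be the Jacobian of $f$. Put $t_T=1/\lambda_T$ and $\Omega_T=V^{-1/2}\hat V_TV^{-1/2}$. Then
$$W_T=t_T^{-2}\,f'(F\Omega_TF')^{-1}f\,\Big|_{y=t_TZ_T},\qquad (t_T,Z_T,\Omega_T)\Rightarrow(0,Z,I).\tag{1}$$

### Leading forms

A nonzero polynomial is nonzero almost everywhere. The *rank* of a polynomial matrix means its rank at almost every point.

Let $h$ be a nonzero polynomial or vector of polynomials. Write $\operatorname{ord}h$ for the least degree of a monomial in $h$. The *leading form* $h_*$ is the homogeneous part of that degree. Thus
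$$t^{-\operatorname{ord}h}\,h(tz)\ \text{ is a polynomial in }(t,z),\text{ equal to }h_*(z)\text{ at }t=0.\tag{2}$$

Let $a\ne0$ be the vector of all $q\times q$ minors of $F$. By (2), $t_T^{-\operatorname{ord}a}a(t_TZ_T)\Rightarrow a_*(Z)$, which is almost surely nonzero. So the inverse in (1) exists with probability tending to one. We work on that event, and $W_T$ may be defined arbitrarily outside it.

For an invertible constant $q\times q$ matrix $S$, put
$$d_i=\operatorname{ord}\,(Sf)_i\ge1,\qquad \bar f_i=\big((Sf)_i\big)_*,\qquad \bar F=\text{the Jacobian of }\bar f .$$
The **CLDR property** holds if $\operatorname{rank}\bar F=q$ for some $S$. Otherwise the **deficient rank property** holds.

This agrees with [1, Definition 4.1]. That definition asks for $S$ and ordered exponents $\alpha_i\geq 0$, with sum $\bar\alpha:=\operatorname{ord}a$, such that $\lim_{\lambda\to\infty}\operatorname{diag}(\lambda^{\alpha_i})SF(y/\lambda)$ has rank $q$. Each row then has a finite nonzero limit, which forces $\alpha_i=d_i-1$ and makes the limit $\bar F$. Conversely, if $\operatorname{rank}\bar F=q$, take $\alpha_i=d_i-1$ and sort the rows. The vector of minors $\lambda^{\sum\alpha_i}(\det S)\,a(y/\lambda)$ has a finite nonzero limit, so $\sum\alpha_i=\bar\alpha$.

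### The statement in [1]

In this notation, [1, Theorem 4.1] reads as follows.

> (a) Under CLDR, $W_T\Rightarrow\bar f(Z)'[\bar F(Z)\bar F(Z)']^{-1}\bar f(Z)$.
>
> (b) Under the deficient rank property, $W_T$ diverges to infinity.

Part (b) is false (Proposition 3), so the theorem cannot be proved exactly as printed. We prove (a) at full strength, and we prove divergence in exactly the cases where it occurs.

### Results

**Theorem 1 (the corrected theorem).** Fix any invertible $S$.

- (a) If $\operatorname{rank}\bar F=q$, then $W_T\Rightarrow\bar f(Z)'[\bar F(Z)\bar F(Z)']^{-1}\bar f(Z)$.
- (b′) If $\operatorname{rank}\bar F<\operatorname{rank}[\bar F\ \ \bar f]$, then $W_T\to\infty$ in probability.

**Theorem 2 (the exact dichotomy).** Let $b$ be the vector of those $q\times q$ minors of $[F\ \ f]$ that use the last column. Then $b\neq0$, the integer
$$\kappa=1+\operatorname{ord}a-\operatorname{ord}b$$
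is nonnegative, and
$$\lambda_T^{-2\kappa}\,W_T\Rightarrow\frac{|b_*(Z)|^2}{|a_*(Z)|^2}.$$
The limit lies in $(0,\infty)$ almost surely. Hence $W_T$ has a finite limit law if $\kappa=0$, and $W_T\to\infty$ in probability if $\kappa\ge1$.

**Proposition 3.** The printed statement (b) is true for $q\le2$. It is false for every $p\ge q\ge3$.

Proposition 4 in Section 5 shows that (b′) is the best divergence criterion in terms of $\bar f$. In the one case that Theorem 1 leaves open, every value of $\kappa$ occurs with the same leading forms.

### Earlier work and what is new

Special singular hypotheses were treated by Glonek [5] and by Gaffke, Steyer and von Davier [6]. For one restriction and a Gaussian limit, see also Drton and Xiao [4, Proposition 2.1].

The general theorem is due to [1]. It is reached there through three lemmas on polynomial matrices, including a recursive construction of $S$. These are followed by a decomposition of $Sg$ using integration along curves, matrix expansions for (a), and a separate adjugate argument for (b).

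The same authors returned to divergence in [2], where CLDR is called FRALD-T. They use four propositions on characteristic polynomials and eigenvalues to claim a lower bound on the rate. Proposition 3 refutes that theorem too. The journal version of [1] is [3]. I had access only to its abstract, so my comparisons and corrections refer to [1] and [2].

The proof of Theorem 1 needs no recursive construction, adjugate or eigenvalue asymptotics, and one argument covers both parts. It keeps the row rescaling of [1]. For (a) alone, the gain is the removal of the surrounding lemmas. The larger gain is that divergence then needs no separate asymptotic analysis.

Writing $W_T$ as a ratio of polynomials is mentioned, but not pursued, at the start of [1, Section 4]. Theorem 2 carries this out, after removing the estimated covariance by a matrix inequality. To my knowledge, criterion (b′), Theorem 2 for several restrictions, the counterexample and Proposition 4 are new.

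Besides elementary linear algebra, we use only Slutsky's lemma and the continuous mapping theorem [7, Theorem 2.7]. The latter says that if $X_T\Rightarrow X$ and a measurable map $\psi$ between metric spaces is almost surely continuous at $X$, then $\psi(X_T)\Rightarrow\psi(X)$.

## 2. Proof of Theorem 1

For $u\in\mathbb R^q$ and a positive semidefinite $q\times q$ matrix $M$, consider the classical Legendre transform
$$\Phi(u,M)=\sup_{c\in\mathbb R^q}\,(2c'u-c'Mc)\in[0,\infty].$$
As a map into $[0,\infty]$, it is continuous at two kinds of points.

1. *$M$ is invertible.* Completing the square gives $\Phi(u,M)=u'M^{-1}u$, at this point and nearby.
2. *$u\notin\operatorname{range}M$.* Some $c$ has $Mc=0$ and $c'u>0$, and scaling $c$ gives $\Phi(u,M)=\infty$. A supremum of continuous functions is lower semicontinuous, so it is continuous wherever it equals $\infty$.

Now put
$$u(t,z)=\operatorname{diag}(t^{-d_i})\,Sf(tz),\qquad U(t,z)=\frac{\partial u}{\partial z'}=t\operatorname{diag}(t^{-d_i})\,SF(tz).$$
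By (2), these are polynomials in $(t,z)$, equal to $\bar f(z)$ and $\bar F(z)$ at $t=0$. The invertible factor $\operatorname{diag}(t^{-d_i})S$ cancels in $u'(U\Omega_TU')^{-1}u$, so (1) becomes
$$W_T=\Phi(u,\,U\Omega_TU')\,\big|_{(t,z)=(t_T,Z_T)}.$$

Since $\operatorname{range}\bar F\bar F'=\operatorname{range}\bar F$, the point $\big(\bar f(Z),\bar F(Z)\bar F(Z)'\big)$ is almost surely of the first kind in case (a), and of the second kind in case (b′). In both cases the continuous mapping theorem gives
$$W_T\Rightarrow\Phi\big(\bar f(Z),\,\bar F(Z)\bar F(Z)'\big).$$
This is the stated limit in case (a), and the constant $\infty$ in case (b′). ∎

## 3. Proof of Theorem 2

This proof is independent of Section 2. Let $Q=f'(FF')^{-1}f$, defined wherever $a\ne0$.

**Remove the covariance estimate.** Let $\varepsilon_T=\|\Omega_T-I\|$ in operator norm, so that $\varepsilon_T\to0$ in probability. In the positive semidefinite order,
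$$(1-\varepsilon_T)FF'\preceq F\Omega_TF'\preceq(1+\varepsilon_T)FF'.$$
When $\varepsilon_T<1$, inversion reverses these inequalities. Hence
$$W_T=(1+o_P(1))\,t_T^{-2}\,Q(t_TZ_T).\tag{3}$$

**Write $Q$ as a ratio.** The Cauchy–Binet formula says that $\det(AA')$ is the sum of the squares of the $q\times q$ minors of a matrix $A$ with $q$ rows. Applying it to $[F\ \ f]$ and to $F$ gives
$$|a|^2+|b|^2=\det(FF'+ff')=\det(FF')\,(1+Q)=|a|^2(1+Q).$$
So $Q=|b|^2/|a|^2$. Since $f\ne0$ almost everywhere, $Q>0$ almost everywhere, and therefore $b\ne0$.

**Take leading forms.** By the definition of $\kappa$,
$$t^{2\kappa-2}\,Q(tz)=\frac{|t^{-\operatorname{ord}b}\,b(tz)|^2}{|t^{-\operatorname{ord}a}\,a(tz)|^2}.\tag{4}$$
By (2), for almost every $z$ the right side is continuous at $(0,z)$, with value $|b_*(z)|^2/|a_*(z)|^2\in(0,\infty)$. The limit law follows from (3), (4) and the continuous mapping theorem.

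**The sign of $\kappa$.** The Cauchy–Schwarz inequality gives $f_1^2\le Q\,(FF')_{11}$, that is, $|f_1|\,|a|\le|b|\,|\nabla f_1|$. Comparing orders of vanishing along a generic ray through $0$ gives
$$\operatorname{ord}f_1+\operatorname{ord}a\ \ge\ \operatorname{ord}b+\operatorname{ord}f_1-1.$$
Thus $\kappa\ge0$. ∎

**Remark.** The exponent $\kappa$ does not depend on $V$. Indeed, $[F\ \ f]=[GV^{1/2}\ \ g]$ at $\theta=\bar\theta+V^{1/2}y$. So the entries of $a$, and likewise those of $b$, are constant linear combinations of the corresponding minors of $[G\ \ g]$, and conversely. Both orders can therefore be computed from $[G\ \ g]$ at $\bar\theta$.

**Example.** Take $g=(\theta_1^2,\theta_1\theta_2^2)'$, $V=I$ and $\bar\theta=(0,c)'$ with $c\ne0$. With $s=c+y_2$, we have $a=4y_1^2s$ and $b=(y_1^2s^2,\,-2y_1^3s)'$. Thus $\kappa=1$ and $\lambda_T^{-2}W_T\Rightarrow c^2/16$, in agreement with the direct calculation in [1, Example 3.4].

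## 4. Proof of Proposition 3

### The counterexample

Let $p=q=3$, $\bar\theta=0$, $\hat V_T=V=I$ and $\lambda_T=\sqrt T$. Let $\hat\theta_T$ be the mean of $T$ independent $N(0,I)$ vectors. Take
$$g(\theta)=\begin{pmatrix}\theta_1\\ \theta_1\theta_2\\ \theta_1\theta_2^2+\theta_3^4\end{pmatrix},\qquad
G(\theta)=\begin{pmatrix}1&0&0\\ \theta_2&\theta_1&0\\ \theta_2^2&2\theta_1\theta_2&4\theta_3^3\end{pmatrix}.$$
Since $\det G=4\theta_1\theta_3^3$ is a nonzero polynomial, all the assumptions hold.

Every nontrivial linear combination of the $g_i$ has order at most $3$. So, whatever $S$ is, no leading form involves $\theta_3$, and the third column of $\bar F$ vanishes. The deficient rank property therefore holds. The procedure of [1, Lemma 4.3] gives the same verdict: it returns $S=I$ and exponents $(0,1,2)$, whose sum is less than $\bar\alpha=4$.

However, $G(\theta)\,(\theta_1,\,0,\,\theta_3/4)'=g(\theta)$. Hence, almost surely,
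$$W_T=T\,\big|G(\hat\theta_T)^{-1}g(\hat\theta_T)\big|^2=T\hat\theta_{T,1}^2+\tfrac1{16}\,T\hat\theta_{T,3}^2 .$$
For every $T$ this has the law of $Z_1^2+Z_3^2/16$ with $Z\sim N(0,I)$. It does not diverge.

For general $p\ge q\ge3$, append the restrictions $g_i=\theta_i$ for $4\le i\le q$. For every $S$, the leading forms involve at most $q-1$ variables, so CLDR still fails. The statistic has the law of $Z_1^2+Z_3^2/16+\sum_{i=4}^qZ_i^2$.

The gap in [1] is at the end of its Section 4.2. The statistic is written there as a fraction whose denominator tends to zero and whose numerator has a finite limit. That limit can also be zero.

### One or two restrictions

For any $q$, we can choose $S$ so that $\bar f_1,\dots,\bar f_q$ are linearly independent over $\mathbb R$. To do so, list the monomials by increasing degree and put the coefficient matrix of $f$ in row echelon form. No row vanishes, because $F$ has rank $q$. The leading forms then have distinct first monomials, so they are independent.

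If $q=1$, then $\bar F\ne0$, so CLDR always holds and (b) is vacuous.

Suppose that $q=2$ and CLDR fails. With $S$ as above, $\operatorname{rank}\bar F=1$. If $[\bar F\ \ \bar f]$ also had rank one, then $\bar f_1\nabla\bar f_2=\bar f_2\nabla\bar f_1$. The ratio $\bar f_2/\bar f_1$ would be constant on an open ball, contradicting linear independence. So Theorem 1(b′) applies, and $W_T\to\infty$ in probability. ∎

## 5. The corrected criterion is sharp

Choose $S$ so that the leading forms are linearly independent, as in Section 4. The only case not covered by Theorem 1 is $\operatorname{rank}[\bar F\ \ \bar f]=\operatorname{rank}\bar F<q$. In this case the leading forms do not determine whether $W_T$ converges.

**Proposition 4.** Let $\phi_1,\dots,\phi_q$ be linearly independent homogeneous polynomials in $p\ge q$ variables, of degrees $d_i\ge1$ and with Jacobian $J$. Suppose that
$$\operatorname{rank}[J\ \ \phi]=\operatorname{rank}J=r<q.$$
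Then for every integer $k\ge0$ there is a polynomial map $f$ with $(f_i)_*=\phi_i$ and Jacobian of rank $q$, for which CLDR fails and $\kappa=k$.

**Proof.** Note that $r\ge1$. Renumber the forms and the variables so that $\nabla\phi_1,\dots,\nabla\phi_r$ and the coordinate vectors $e_{r+1},\dots,e_q$ are linearly independent almost everywhere. Fix an integer $m>\max_id_i$, put $n=md_1+k$, and define
$$f_i=\phi_i\quad(i\le r),\qquad f_i=\phi_i+\phi_1^m+y_i^n\quad(r<i\le q).$$

The added terms have degree greater than every $d_i$, so $(f_i)_*=\phi_i$. By linear independence, the leading form of any nontrivial combination of the $f_i$ is a combination of the $\phi_i$. Hence $\operatorname{rank}\bar F\le r$ for every $S$, and CLDR fails.

Fix $z$ at which the vectors above are independent and $\phi_1(z)z_{r+1}\cdots z_q\ne0$. Almost every $z$ qualifies. For $t>0$, consider the linear system $tF(tz)w=f(tz)$ in the unknown $w\in\mathbb R^p$. After division by $t^{d_i}$, its first $r$ equations are
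$$\nabla\phi_i(z)'w=\phi_i(z)\qquad(i\le r).\tag{5}$$
By the rank hypothesis, the equations of the same form for $i>r$ are linear combinations of these. Invertible row operations therefore reduce the remaining equations to
$$n\,z_i^{\,n-1}w_i=z_i^{\,n}-(m-1)\,t^{-k}\phi_1(z)^m\qquad(r<i\le q).\tag{6}$$

Write (5) and (6) together as $Bw=\beta_t$. The matrix $B$ has rank $q$ and does not depend on $t$. In particular, $F$ has rank $q$. Invertible row operations leave the Wald quadratic form unchanged, so
$$t^{-2}Q(tz)=\beta_t'(BB')^{-1}\beta_t .$$
As $t\to0$, the vector $t^k\beta_t$ has a finite nonzero limit, by (5) if $k=0$ and by (6) if $k\ge1$. So $t^{2k-2}Q(tz)$ has a finite positive limit for almost every $z$. Comparison with (4) gives $\kappa=k$. ∎
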